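\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathds{1}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\cid}{\stackrel{\rm d}{\rightarrow}}
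\newcommand{\cip}{\stackrel{\P}{\rightarrow}}
\newcommand{\oP}{o_{\P}}
\newcommand{\OP}{O_{\P}}

\begin{document}

\title[Extreme entries and Frobenius norm]{A necessary and sufficient condition for asymptotic independence of extreme entries and Frobenius norm of a sample covariance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bS$ be the sample covariance matrix of $n$ observations of a $p$-dimensional vector whose components are iid with mean zero and variance one. For every component distribution and every growth rate $p\to\infty$, we give a necessary and sufficient condition for the largest off-diagonal entries of $\bS$ to be asymptotically independent of its Frobenius norm. We also show that Poisson convergence of the off-diagonal point process implies asymptotic independence without any further assumption. For regularly varying components with infinite fourth moment, the stable limit of the Frobenius norm is therefore independent of the Poisson limit, which disproves a conjecture of Heiny and Kleemann. For balanced regularly varying tails, independence holds at all growth rates. Dependence can nevertheless occur: for $2<s<4$, independence holds for all distributions with finite $s$th moment if and only if $p=O(n^{(s-2)/4}(\log n)^{s/4})$.
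\end{abstract}
\maketitle

\section{Introduction}

Tests for independence of the components of a high-dimensional vector usually aggregate the pairwise sample covariances in one of two ways. A sum of squares detects many weak correlations, and a maximum detects a few strong ones. To use both in one test, one has to know their joint distribution under the null hypothesis. In many light-tailed models the two statistics are asymptotically independent \cite{LX,HXWP,FJLX,HK}. With heavy tails, a single data entry can determine the fluctuations of the sum and can also produce large sample covariances, so independence is no longer to be taken for granted. This paper determines when it holds.

\medskip
Let $X,(X_{it})_{i,t\ge1}$ be iid with $\E[X]=0$ and $\E[X^2]=1$, and let $p=p_n\to\infty$. The distribution of $X$ does not depend on $n$. From the data matrix $\bX=(X_{it})_{i\le p,\,t\le n}$ we form
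\[
\bS=(S_{ij})=\frac1n\bX\bX^\top .
\]
Its squared Frobenius norm is $\tr(\bS^2)=\sum_{i,j}S_{ij}^2$. We write $S_{(1)}\ge S_{(2)}\ge\cdots$ for the ordered entries $S_{ij}$, $i<j$. When the normal approximation is valid far enough into the tail, these extremes are described by the point process
\[
N_n:=\sum_{1\le i<j\le p}\varepsilon_{d_p(\sqrt nS_{ij}-d_p)},\qquad
d_p:=\sqrt{2\log\tilde p}-\frac{\log\log\tilde p+\log4\pi}{2\sqrt{2\log\tilde p}},\qquad \tilde p:=\binom p2,
\]
where $\varepsilon_x$ is the unit mass at $x$.

Heiny and Kleemann \cite[Theorem 2.7]{HK} proved that $N_n$ and the standardized $\tr(\bS^2)$ converge jointly to a Poisson process and an independent normal variable, provided that
\begin{equation}\label{eq:HK}
\E[|X|^{s+\epsilon}]<\infty\quad\text{and}\quad p=O(n^{(s-2)/4})\qquad\text{for some }s\ge4,\ \epsilon>0.
\end{equation}
For regularly varying $X$ with index $\alpha\in(2,4)$ they obtained a stable limit for the Frobenius norm. They left the joint behavior in that case open and conjectured that asymptotic independence fails.

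We show that the conjecture is false, and we characterize asymptotic independence for all distributions of $X$ and all sequences $p\to\infty$. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|l|c|}
\hline
Assumption & Asymptotic independence holds & Theorem\\ \hline
none & if and only if $\omega_n\to0$, see \eqref{eq:omega} & \ref{thm:iff}\\ \hline
$N_n$ has a Poisson limit & always & \ref{thm:poisson}\\ \hline
balanced regular variation, $\alpha>2$ & for every $p\to\infty$ & \ref{thm:rv}\\ \hline
$\E[|X|^s]<\infty$, $2<s<4$ & for all such $X$ iff $p=O(n^{(s-2)/4}(\log n)^{s/4})$ & \ref{thm:sharp}\\ \hline
$\E[X^4]<\infty$ & for every $p\to\infty$ & \ref{thm:sharp}\\ \hline
\end{tabular}
\medskip
\caption{Extreme off-diagonal entries versus $\tr(\bS^2)$.}\label{tab}
\end{table}

\subsection{Related literature on sums, maxima and heavy tails}
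Chow and Teugels \cite{CT} showed that the sum and the maximum of an iid sequence are asymptotically independent in the normal domain of attraction. They also showed that the two are dependent when the sum has a non-normal stable limit with a heavy right tail. The second fact motivated the conjecture in \cite{HK}.

Gumbel limits for the largest sample covariance or correlation go back to Jiang \cite{Jiang}. The interplay of moments and dimension was studied in \cite{LLS}, and point process convergence was proved in \cite{HMY}. Asymptotic independence from Gaussian sum-type statistics was established by Li and Xue \cite{LX} and, in related models, in \cite{HXWP,FJLX}. Shi \cite{Shi} recently put the argument common to such results into a general framework. It combines Bonferroni inequalities with the removal of the variables that take part in finitely many exceedances. Bourguin and Peccati \cite{BP} proved independence of Gaussian and Poisson limits for $U$-statistics of Poisson processes. These works give sufficient conditions. Under infinite fourth moment, the recent papers \cite{CPW,HHS} study the marginal distribution of the Frobenius norm of the sample correlation matrix. We know of no earlier necessary and sufficient condition in the present model, and of no earlier resolution of the conjecture.

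\subsection{Structure of this paper}
Section~\ref{sec:main} recalls the marginal limit theorems, states the results and explains the method. Section~\ref{sec:proofs} contains the proofs. Four lemmas used there are proved in Section~\ref{sec:aux}.

\subsection{Notation}
Limits are taken as $n\to\infty$. The symbols $\cid$ and $\cip$ stand for convergence in distribution and in probability, and $\OP$, $\oP$ have their usual meaning. We put $[q]=\{1,\dots,q\}$ and write $\Poi(\lambda)$ for a Poisson variable with mean $\lambda$. The rows of the data matrix are $\xi_i=(X_{i1},\dots,X_{in})$, and $T_{ij}:=nS_{ij}$. Throughout,
\[
m:=n+p-2,\qquad \psi(x):=x^4+2mx^2 .
\]

\section{Main results}\label{sec:main}

The assumptions $\E[X]=0$, $\E[X^2]=1$ and $p=p_n\to\infty$ are in force everywhere.

\subsection{Marginal limits of point process and Frobenius norm}
Let $N$ be a Poisson random measure on $\R$ with $\E[N(x,\infty)]=e^{-x}$.

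\begin{theorem}[{\cite[Theorem 3.2]{HMY}}]\label{thm:HMY}
If $\E[|X|^s]<\infty$ and $p=O(n^{(s-2)/4})$ for some $s>2$, then $N_n\cid N$. Moreover, $\sqrt{n/\log p}\,S_{(1)}\cip2$.
\end{theorem}

The second assertion is recorded in \cite[Section 3.1]{HMY}. We call $X$ regularly varying with index $\alpha$ if $x^\alpha\P(|X|>x)$ is slowly varying. In that case set $a_k:=\inf\{x:\P(|X|>x)\le1/k\}$ and
\[
U_n:=\frac{n(\tr(\bS)-p)}{a_{np}^2},\qquad
W_n:=\frac{n^2\tr(\bS^2)-2nm\tr(\bS)+npm}{a_{np}^4}.
\]

\begin{theorem}[{\cite[Theorems 2.2 and 2.4, and the display after the latter]{HK}}]\label{thm:HKmarg}\leavevmode
\begin{enumerate}
\item[(a)] Let $\E[X^4]<\infty$ and $\tau_n^2:=4(\E[X^4]-1)np(n+p)^2+4n^2p^2$. Then
\[
Z_n:=\frac{n^2}{\tau_n}\big(\tr(\bS^2)-\E[\tr(\bS^2)]\big)\cid\mathcal N(0,1).
\]
\item[(b)] If $X$ is regularly varying with index $\alpha\in(2,4)$, then $W_n=a_{np}^{-4}\sum_{i,t}X_{it}^4+\oP(1)$.
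\end{enumerate}
\end{theorem}

Note that $U_n=a_{np}^{-2}\sum_{i,t}(X_{it}^2-1)$. In case (b), the classical joint limit theorem for sums and sums of squares \cite{LMRS,LWZ} therefore gives
\begin{equation}\label{eq:stable}
(U_n,W_n)\cid(\zeta_{\alpha/2},\zeta_{\alpha/4}),
\end{equation}
where the components of the limit are non-degenerate stable variables with indices $\alpha/2$ and $\alpha/4$. This also describes the Frobenius norm itself, because
\begin{equation}\label{eq:mix}
\frac{n^2\tr(\bS^2)-npm}{\psi(a_{np})}=\lambda_nW_n+(1-\lambda_n)U_n,\qquad \lambda_n:=\frac{a_{np}^4}{\psi(a_{np})}\in(0,1).
\end{equation}

\subsection{Joint behavior of extreme entries and Frobenius norm}
For general $X$ and $p$, neither statistic need have a limit distribution. We therefore measure dependence in a way that requires no normalization.

\begin{definition}
For $\mathbf x\in\R^k$ let $A_n(\mathbf x):=\{S_{(1)}\le x_1,\dots,S_{(k)}\le x_k\}$, and set
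\[
\Delta_{n,k}:=\sup_{y\in\R,\,\mathbf x\in\R^k}\big|\P\big(\tr(\bS^2)\le y,\,A_n(\mathbf x)\big)-\P\big(\tr(\bS^2)\le y\big)\P\big(A_n(\mathbf x)\big)\big|.
\]
\end{definition}

Write $M:=S_{(1)}$, and let $M^{(i)}$ be the largest off-diagonal entry after the $i$th row of $\bX$ has been deleted. Give the rows the weights
\[
w_i:=\frac{\sum_{t=1}^n\psi(X_{it})^2}{\sum_{j=1}^p\sum_{t=1}^n\psi(X_{jt})^2},
\]
with $w_i:=1/p$ if $\bX=0$, and define
\begin{equation}\label{eq:omega}
\omega_n:=\sup_{u\in\R}\E\Big[\sum_{i=1}^pw_i\chi_i(u)\Big],\qquad \chi_i(u):=\1_{\{M^{(i)}\le u<M\}}.
\end{equation}
Thus $\omega_n$ is the Kolmogorov distance by which the distribution of the maximum moves when one row, drawn with probabilities $w_1,\dots,w_p$, is deleted. Our main result says that this quantity decides the question.

\begin{theorem}\label{thm:iff}
The following statements are equivalent.
\begin{enumerate}
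\item[(i)] $\Delta_{n,1}\to0$.
\item[(ii)] $\Delta_{n,k}\to0$ for every $k\ge1$.
\item[(iii)] $\omega_n\to0$.
\end{enumerate}
\end{theorem}

The next theorem replaces \eqref{eq:HK} by the convergence of the marginals alone.

\begin{theorem}\label{thm:poisson}
Let $B_{n,1},\dots,B_{n,k}$ be Borel sets such that each count $L_{n,a}:=\#\{i<j:S_{ij}\in B_{n,a}\}$ converges in distribution to a Poisson variable. Then, for all $l_1,\dots,l_k\in\N_0$,
\[
\sup_{y\in\R}\big|\Cov\big(\1_{\{\tr(\bS^2)\le y\}},\,\1_{\{L_{n,1}\le l_1,\dots,L_{n,k}\le l_k\}}\big)\big|\to0 .
\]
In particular, suppose that $N_n\cid N$ and $Y_n:=(\tr(\bS^2)-\mu_n)/\sigma_n\cid Y$ for some constants $\mu_n\in\R$, $\sigma_n>0$ and some random variable $Y$. Then $(Y_n,N_n)\cid(Y,N)$ with $Y$ and $N$ independent.
\end{theorem}

For regularly varying $X$ we can also leave the range in which $N_n$ converges. There we assume
\begin{equation}\label{eq:bal}
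\liminf_{x\to\infty}\frac{\P(\sigma X>x)}{\P(|X|>x)}>0\qquad\text{for some }\sigma\in\{-1,1\},
\end{equation}
which is weaker than the usual tail balance condition.

\begin{theorem}\label{thm:rv}
Let $X$ be regularly varying with index $\alpha>2$.
\begin{enumerate}
\item[(a)] If $\alpha<4$ and $N_n\cid N$, then
\[
(U_n,W_n,N_n)\cid(\zeta_{\alpha/2},\zeta_{\alpha/4},N),
\]
where $N$ is independent of $(\zeta_{\alpha/2},\zeta_{\alpha/4})$.
\item[(b)] If \eqref{eq:bal} holds, then $\Delta_{n,k}\to0$ for every $k$ and every sequence $p\to\infty$. If in addition $\alpha<4$, then uniformly in $y_1,y_2\in\R$ and $\mathbf x\in\R^k$,
\[
\P\big(U_n\le y_1,\,W_n\le y_2,\,A_n(\mathbf x)\big)-\P\big(\zeta_{\alpha/2}\le y_1,\,\zeta_{\alpha/4}\le y_2\big)\P\big(A_n(\mathbf x)\big)\to0.
\]
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:HMY}, part (a) applies whenever $p=O(n^\gamma)$ with $\gamma<(\alpha-2)/4$. It solves the open problem of \cite{HK} and disproves the conjecture made there, both for $W_n$ and, by \eqref{eq:mix}, for $\tr(\bS^2)$ itself.

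One might now suspect that independence always holds. It does not, and the boundary in terms of moments is as follows.

\begin{theorem}\label{thm:sharp}
Fix $s\ge2$ and a sequence $p\to\infty$. The statements of Theorem~\ref{thm:iff} hold for every distribution of $X$ with $\E[|X|^s]<\infty$ if and only if $s\ge4$ or
\begin{equation}\label{eq:range}
np^2=O\big((n\log p)^{s/2}\big).
\end{equation}
\end{theorem}

\begin{remark}
For $s>2$, condition \eqref{eq:range} is equivalent to $p=O(n^{(s-2)/4}(\log n)^{s/4})$. For $s=2$ it never holds. Hence every sequence $p\to\infty$ admits a counterexample with finite variance. If $p\ge\sqrt n$, and in particular for proportional growth, no moment of order less than four guarantees independence.
\end{remark}

\subsection{Main challenges in the proofs}
The Bonferroni method of \cite{FJLX,HK,Shi} needs control of all factorial moments of the number of exceedances. Such control is not available here, since one row may take part in a large number of exceedances. We keep the idea of deleting rows but use it differently. An event concerning the $k$ largest entries is changed by the deletion of a single row only for a bounded number of rows. Combined with a resampling identity for covariances of the kind used by Chatterjee \cite{Ch08}, this makes the event nearly independent of any sum to which every row contributes little.

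If $\E[X^4]=\infty$, then $n^2\tr(\bS^2)$ behaves like $\sum_{i,t}\psi(X_{it})$ up to centering, and a few entries may contribute a lot. We condition on the rows and columns through these entries. Symmetry shows that the columns carry almost no information about the extremes of the remaining rows. So dependence can only arise if one of the exceptional rows affects the extremes. A thinning argument links this possibility to $\omega_n$, and a positivity argument shows that its effect cannot cancel. To avoid normalizing $\tr(\bS^2)$ we need an anti-concentration bound, which we obtain by the perturbation method of Chatterjee \cite{Ch19}.

The reason for Theorem~\ref{thm:rv}(b) is simple to state. The largest data entry has order $a_{np}$, and the largest other entry in its column has order $a_p$. But for each fixed $\lambda>1$, a pair of entries of orders $a_{np}/\lambda$ and $\lambda a_p$ in a common column is about as likely to occur. There are more and more such scales, and together they outweigh the largest entry.

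\subsection{An application to independence testing}
Suppose that $X$ has a density, and let $P_1$ and $P_2$ be the upper-tail $p$-values of $\tr(\bS^2)$ and $M$ under the model above. As in \cite{HK}, reject if $\min(P_1,P_2)<1-\sqrt{1-\beta}$. By the definition of $\Delta_{n,1}$, the level of this test differs from $\beta$ by at most $\Delta_{n,1}$. For standardized $t$-distributed data with more than two degrees of freedom, for instance, the asymptotic level is $\beta$ whatever the growth of $p$. The two marginal calibrations do depend on the distribution of $X$.

\section{Proofs}\label{sec:proofs}

Constants $C$ may change from line to line, and $n$ is always large. All lemmas below remain valid along subsequences.

\subsection{Preliminaries}
We call $e=(i,t)\in[p]\times[n]$ a cell and write $X_e=X_{it}$. Two distinct cells are neighbors, written $e\sim e'$, if they share a row or a column. Each cell has $m$ neighbors, and $\sqrt{np}\le m=o(np)$. Sums over $e\sim e'$ run over ordered pairs. Expanding the trace as in \cite{HK} gives
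\begin{equation}\label{eq:dec}
F:=n^2\tr(\bS^2)=F_0(\bX)+V,
\end{equation}
where
\[
F_0(\bX):=\sum_eX_e^4+\sum_{e\sim e'}X_e^2X_{e'}^2,\qquad V:=\sum_{i\ne j}\sum_{t\ne u}X_{it}X_{jt}X_{iu}X_{ju}.
\]
Distinct monomials of $V$ are orthonormal and each occurs four times, so $\E[V^2]\le4n^2p^2$.

Fix $k$ and $l_1,\dots,l_k\in\N_0$, and let $B_1,\dots,B_k$ be Borel sets which may depend on $n$. For a finite set $I$ of rows put
\[
f(I):=\prod_{a=1}^k\1\big\{\#\{i<j:\ i,j\in I,\ S_{ij}\in B_a\}\le l_a\big\}.
\]
We call $f:=f([p])$ a \emph{counting indicator}. The choice $B_a=(x_a,\infty)$, $l_a=a-1$ gives $f=\1_{A_n(\mathbf x)}$. With $r:=2\max_a(l_a+1)$ we always have
\begin{equation}\label{eq:piv}
\#\{i\in I:f(I)\ne f(I\setminus\{i\})\}\le r .
\end{equation}
Indeed, if $f(I)=1$, no deletion changes the value. If $f(I)=0$, choose $a$ and $l_a+1$ pairs with $S_{ij}\in B_a$. Only the deletion of a member of one of these pairs can change the value. In the same way, $\sum_i\chi_i(u)\le2$.

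The case of a finite fourth moment is quickly dealt with.

\begin{proposition}\label{prop:four}
If $\E[X^4]<\infty$, then $\omega_n\to0$, and $\sup_y|\Cov(f,\1_{\{F\le y\}})|\to0$ for every counting indicator $f$.
\end{proposition}

\begin{proof}
With probability tending to one, $\max_eX_e^2\le\sqrt{np}\le m$. On this event $4m^2X_e^4\le\psi(X_e)^2\le9m^2X_e^4$ for all $e$. For any $A>0$ we have $\max_i\sum_tX_{it}^4\le nA^4+\sum_eX_e^4\1_{\{|X_e|>A\}}$, so this maximum is $\oP(np)$. The law of large numbers gives $\max_iw_i\cip0$, and hence $\omega_n\to0$.

Put $Y_e:=X_e^2-1$ and $\kappa:=\E[Y_e^2]$. By \eqref{eq:dec},
\[
F-\E[F]=\sum_e(X_e^4-\E[X^4])+\sum_{e\sim e'}Y_eY_{e'}+2m\sum_eY_e+V .
\]
The first sum is $\oP(np)$. So is the second, whose variance is $2npm\kappa^2$. Thus $Z_n=\tilde Z_n+\oP(1)$ with $\tilde Z_n:=(2m\sum_eY_e+V)/\tau_n$. The terms of $\tilde Z_n$ that involve row $i$ add up to
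\[
D_i:=\frac1{\tau_n}\Big(2m\sum_tY_{it}+V_i\Big),\qquad V_i:=4\sum_{j\ne i}\sum_uX_{iu}X_{ju}\sum_{t<u}X_{it}X_{jt}.
\]
Burkholder's inequality $\|\sum d_j\|_4^2\le C\sum\|d_j\|_4^2$ for martingale differences, applied to the sums over $t$, $u$ and $j$ in turn, gives $\E[V_1^4]\le Cp^2n^4$. Hence $p\,\P(|V_1|>\delta\tau_n)\to0$ for every $\delta>0$. If $\kappa=0$, the $Y_{it}$ vanish. Otherwise $2m/\tau_n\le(\kappa np)^{-1/2}$, and $n^{-1}(\sum_tY_{1t})^2$ is uniformly integrable, since it converges in distribution and its mean equals that of the limit. In both cases $p\,\P(|D_1|>\delta)\to0$.

Let $\phi:\R\to[0,1]$ be $L$-Lipschitz. Lemma~\ref{lem:cov} with $f_i=f([p]\setminus\{i\})$ and \eqref{eq:piv} give
\[
|\Cov(f,\phi(\tilde Z_n))|\le2rL\delta+2p\,\P(|D_1|>\delta).
\]
So $\Cov(f,\phi(Z_n))\to0$ uniformly over such $\phi$. Since $Z_n$ has a continuous limit distribution by Theorem~\ref{thm:HKmarg}(a), we may approximate indicators of half-lines by Lipschitz functions and let $L\to\infty$.
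\end{proof}

\subsection{Decoupling under infinite fourth moment}\label{sec:dec}
In this subsection $\E[X^4]=\infty$. For $c>0$ set
\[
\psi_c:=\min(\psi/c,1),\qquad K_n(c):=np\,\E[\psi_c(X)^2].
\]
The function $K_n$ is continuous and decreases from $np\,\P(X\ne0)$ to zero. Hence, for each fixed $K>0$, the equation $K_n(c)=K$ has a solution when $n$ is large. A sequence $c=c_n$ is \emph{admissible} if $K_n(c_n)\le K$ for some constant $K$. Positive constant multiples of admissible sequences are admissible.

Fix an admissible $c$. Let $\cC:=\{e:\psi(X_e)>c\}$ be the set of \emph{large cells}, and let $\cH$ be the set of \emph{heavy rows}, meaning those that contain a large cell. Let $\cG$ be the $\sigma$-field generated by $\cC$ and by all entries in the rows and columns that meet $\cC$. With $\bar X_e:=X_e\1_{\{e\notin\cC\}}$, whose generic copy is $\bar X$, we have
\begin{equation}\label{eq:adm}
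\E[|\cH|]\le\E[|\cC|]\le K,\qquad np\,\E[\psi(\bar X)^2]\le Kc^2 .
\end{equation}
Finally, put
\[
\eta_i:=\frac1c\sum_{t=1}^n\big(\psi(\bar X_{it})-\E[\psi(\bar X)]\big),\qquad
\beta_i:=\frac1c\sum_{t:\,(i,t)\in\cC}\psi(X_{it}).
\]
Then $\E[\eta_i^2]\le K/p$. Moreover, $\beta_i>1$ for $i\in\cH$ and $\beta_i=0$ otherwise.

\begin{lemma}\label{lem:lin}
If $c$ is admissible, then $m\sqrt{np}=o(c)$ and $V=\oP(c)$. There are constants $b_n$ and $\cG$-measurable variables $\Lambda_n$ such that
\[
\frac{F-b_n}{c}=\sum_{i=1}^p\eta_i+\Lambda_n+\oP(1),\qquad \Lambda_n=(1+\oP(1))\sum_{i=1}^p\beta_i .
\]
\end{lemma}

\begin{proof}
If $c\le Cm\sqrt{np}$ along a subsequence, then $K_n(c)\ge\E[\min(4X^4/C^2,np)]\to\infty$, a contradiction. So $m\sqrt{np}=o(c)$, and $V=\OP(np)=\oP(c)$.

It follows that $\psi(x)/c\to0$ for each fixed $x$. Therefore $\mu:=\E[\bar X^2]\to1$ and $v:=\E[\bar X^4]\to\infty$. For every $A>0$ the Cauchy--Schwarz inequality gives
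\[
v\le A^4+\big(\E[X^2\1_{\{|X|>A\}}]\,\E[\bar X^6]\big)^{1/2},
\]
whence $v^2=o(\E[\bar X^6])$. Since $\psi(x)^2\ge4m^2x^4+4mx^6$, we obtain from \eqref{eq:adm} that
\begin{equation}\label{eq:v}
npm^2v=O(c^2),\qquad npmv^2=o(c^2).
\end{equation}
Put $\bar Y_e:=\bar X_e^2-\mu$ and $b_n:=npv+npm\mu^2$. The truncated matrix $\bar\bX$ satisfies
\[
F_0(\bar\bX)=b_n+c\sum_i\eta_i-2m(1-\mu)\sum_e\bar Y_e+\sum_{e\sim e'}\bar Y_e\bar Y_{e'} .
\]
The last two terms are centered, with variances at most $4(1-\mu)^2npm^2v$ and $2npmv^2$. By \eqref{eq:v}, both terms are $\oP(c)$.

Set $\Lambda_n:=(F_0(\bX)-F_0(\bar\bX))/c$. The numerator consists of the terms of $F_0(\bX)$ that involve a large cell, so $\Lambda_n$ is $\cG$-measurable. The probability that two large cells are neighbors is at most $K^2m/(np)\to0$. Outside this event,
\[
c\Lambda_n=\sum_{e\in\cC}\Big(X_e^4+2X_e^2\sum_{e':\,e'\sim e}X_{e'}^2\Big).
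\]
The inner sum is independent of $X_e$. By the law of large numbers, a union bound and $\E[|\cC|]\le K$, it equals $m(1+\oP(1))$ uniformly over $e\in\cC$.
\end{proof}

\begin{lemma}\label{lem:anti}
Let $K>16^3$ and let $c$ solve $K_n(c)=K$. Then
\[
\limsup_{n\to\infty}\,\sup_y\P(|F-y|\le c)\le\varrho(K):=\big(\exp(K^{-1/3})-1\big)^{1/2}+4K^{-1/3}.
\]
\end{lemma}

\begin{proof}
For every $A>0$ we have $\sqrt{np}\,\E[\psi_c(X)]\le\sqrt{np}\,\psi(A)/c+(K\,\P(|X|>A))^{1/2}$. By Lemma~\ref{lem:lin} the left-hand side tends to zero, so $np\Var(\psi_c(X))\to K$.

Let $\theta:=K^{-2/3}$ and tilt the distribution of $|X|$ by the density $1+\theta(\psi_c-\E[\psi_c(X)])$. This density is nondecreasing on $[0,\infty)$, so the tilted distribution is stochastically larger. Choose iid pairs $(X_e,\tilde X_e)$ such that $\tilde X_e$ has the tilted distribution and $\tilde X_e\ge|X_e|$. The $\chi^2$-divergence of the law of $(\tilde X_e)_e$ from that of $(|X_e|)_e$ is
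\[
\big(1+\theta^2\Var(\psi_c(X))\big)^{np}-1\le\exp(K^{-1/3})-1 .
\]
Its square root bounds the total variation distance between the laws of $F_0(\tilde\bX)$ and $F_0(\bX)$.

The variable $D:=\sum_e(\psi_c(\tilde X_e)-\psi_c(X_e))$ is a sum of independent $[0,1]$-valued variables, and $\E[D]=\theta np\Var(\psi_c(X))\to K^{1/3}>16$. Since $\Var(D)\le\E[D]$, Chebyshev's inequality gives $\P(D\le8)\le4K^{-1/3}+o(1)$.

Choose $A$ with $\E[\min(X^2,A)]\ge3/4$. By Hoeffding's inequality and $np\le m^2$, with probability tending to one every cell satisfies $\sum_{e':\,e'\sim e}X_{e'}^2\ge m/2$. On this event,
\[
F_0(\tilde\bX)-F_0(\bX)\ge\sum_e\big(\tilde X_e^4-X_e^4+m(\tilde X_e^2-X_e^2)\big)\ge\frac c2D .
\]
Also, $F_0(\tilde\bX)\ge F_0(\bX)$ always. Hence, uniformly in $y$,
\begin{align*}
\P(|F_0(\bX)-y|\le2c)&\le\P(F_0(\bX)\le y+2c)-\P(F_0(\tilde\bX)\le y+2c)+\P(D\le8)+o(1)\\
&\le\varrho(K)+o(1).
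\end{align*}
As $V=\oP(c)$, the lemma follows.
\end{proof}

For a counting indicator $f$, write $f^\circ:=f([p]\setminus\cH)$. We call $f$ \emph{robust} if $\P(f\ne f^\circ)\to0$ for every admissible $c$.

\begin{lemma}\label{lem:decouple}
Let $f$ be robust and $c$ admissible. Let $h=h_n:\R\to[-\epsilon,\epsilon]$ be measurable with $np\,\E[h(X)^2]\le K'$. Then
\[
\limsup_{n\to\infty}\,\sup_{\phi,\Lambda}\Big|\Cov\Big(f,\phi\Big(\Lambda+\sum_eh(X_e)\Big)\Big)\Big|\le3r(\epsilon^2K')^{1/4},
\]
where $\phi$ runs over the $1$-Lipschitz functions with $|\phi|\le1$, and $\Lambda$ over the $\cG$-measurable variables.
\end{lemma}

\begin{proof}
Let $g:=\phi(\Lambda+\sum_eh(X_e))$. By robustness we may replace $f$ by $f^\circ$, and
\begin{equation}\label{eq:total}
\Cov(f^\circ,g)=\E[\Cov(f^\circ,g\,|\,\cG)]+\Cov(\E[f^\circ|\cG],g).
\end{equation}
Given $\cC$, all entries are independent, and those outside $\cC$ have the law $\nu$ of $X$ conditioned on $\psi(X)\le c$. Conditioning further on $\cG$ fixes some of the entries. In particular, the rows are independent given $\cG$.

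Put $H_i:=\sum_t(h(X_{it})-\E[h(X)])$. Apply Lemma~\ref{lem:cov} conditionally on $\cG$, with $f_i=f([p]\setminus(\cH\cup\{i\}))$. Resampling row $i$ changes $g$ by at most $|H_i-H_i'|$, where $H_i'$ is the resampled value. By \eqref{eq:piv},
\[
|\Cov(f^\circ,g\,|\,\cG)|\le2r\,\E[\max_i|H_i|\,|\,\cG].
\]
Moreover, $(\E[\max_i|H_i|])^4\le\sum_i\E[H_i^4]\le4\epsilon^2K'+3K'^2/p$. This gives the stated bound for the first term in \eqref{eq:total}.

It remains to show that $\E[f^\circ|\cG]$ equals a constant up to $\oP(1)$. Given $\cC$, the rows outside $\cH$ form a matrix with iid entries, independent of the heavy rows, and $f^\circ$ is a symmetric function of the $n$ columns of this matrix. Suppose that $l\ge1$ columns meet $\cC$; if $l=0$, then $\E[f^\circ|\cG]=\E[f^\circ|\cC]$. Choose $\lfloor n/l\rfloor$ disjoint blocks of $l$ columns, one of which consists of the columns meeting $\cC$. The centered conditional expectations of $f^\circ$ given these blocks are projections onto mutually orthogonal subspaces, and they have equal norms. Bessel's inequality gives
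\[
\Var\big(\E[f^\circ|\cG]\,\big|\,\cC\big)\le1/\lfloor n/l\rfloor .
\]
Next, $\E[f^\circ|\cC]=\pi_{p-|\cH|}$, where $\pi_q$ is the mean of $f([q])$ for iid entries with law $\nu$. Exchangeability and \eqref{eq:piv} give $|\pi_q-\pi_{q-1}|\le r/q$. Since $l$ and $|\cH|$ are $\OP(1)$, we conclude that $\E[f^\circ|\cG]=\pi_p+\oP(1)$.
\end{proof}

\begin{proposition}\label{prop:robust}
If $f$ is robust, then $\sup_y|\Cov(f,\1_{\{F\le y\}})|\to0$. If, in addition, $X$ is regularly varying with index $\alpha\in(2,4)$, then
\begin{equation}\label{eq:UW}
\sup_{y_1,y_2}\big|\E[f\1_{\{U_n\le y_1,W_n\le y_2\}}]-\E[f]\,\P(\zeta_{\alpha/2}\le y_1,\zeta_{\alpha/4}\le y_2)\big|\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $K_n(c)=K>16^3$ and $\epsilon\in(0,1)$. Lemma~\ref{lem:lin} for the admissible sequence $\epsilon c$ gives
\[
F/c=\Lambda+\sum_eh(X_e)+\oP(1),\qquad h:=c^{-1}\psi\1_{\{\psi\le\epsilon c\}},
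\]
where $\Lambda$ is measurable for the $\sigma$-field $\cG$ associated with $\epsilon c$. Here $|h|\le\epsilon$ and $np\,\E[h(X)^2]\le K$. Take a $1$-Lipschitz $\phi$ with $\1_{(-\infty,0]}\le\phi\le\1_{(-\infty,1]}$ and compare $\1_{\{F\le y\}}$ with $\phi((F-y)/c)$. Lemmas~\ref{lem:anti} and~\ref{lem:decouple} yield
\[
\limsup_{n\to\infty}\,\sup_y|\Cov(f,\1_{\{F\le y\}})|\le\varrho(K)+3r(\epsilon^2K)^{1/4}.
\]
Let $\epsilon\to0$ and then $K\to\infty$.

For the second claim write $a=a_{np}$ and take $c=\psi(\epsilon a)$. Since $\psi(x)/x^2$ increases in $|x|$, Karamata's theorem \cite{BGT} gives
\[
K_n(c)\le np\,\E[\min(X^4/(\epsilon a)^4,1)]=O(1).
\]
Fix $\theta_1,\theta_2\in\R$. By Theorem~\ref{thm:HKmarg}(b), $\theta_1U_n+\theta_2W_n=\Lambda+\sum_eh(X_e)+\oP(1)$ with a $\cG$-measurable $\Lambda$ and
\[
h(x):=(\theta_1x^2/a^2+\theta_2x^4/a^4)\1_{\{|x|\le\epsilon a\}}.
\]
Here $|h|\le C\epsilon^2$ and $np\,\E[h(X)^2]\le Cnp\,a^{-4}\E[X^4\1_{\{|X|\le a\}}]\le C$, with $C$ independent of $\epsilon$. Apply Lemma~\ref{lem:decouple} with $\phi=\cos$ and $\phi=\sin$ and let $\epsilon\to0$. This gives $\Cov(f,e^{\mathrm i(\theta_1U_n+\theta_2W_n)})\to0$. Along any subsequence with $\E[f]\to\pi$, the measures $\P(f=1,(U_n,W_n)\in\cdot\,)$ therefore converge weakly to $\pi$ times the limit law in \eqref{eq:stable}. That law has continuous marginals, so the distribution functions converge uniformly.
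\end{proof}

\subsection{Proof of Theorem~\ref{thm:iff}}
If $\E[X^4]<\infty$, all three statements hold by Proposition~\ref{prop:four}. Uniformity in $\mathbf x$ follows because the sets $B_a$ may depend on $n$. So assume $\E[X^4]=\infty$. The implication (ii)$\Rightarrow$(i) is trivial.

\subsubsection*{Proof of (iii)$\Rightarrow$(ii)}
By Proposition~\ref{prop:robust} it suffices to show that $f=\1_{A_n(\mathbf x_n)}$ is robust for every sequence $\mathbf x_n\in\R^k$. Fix $c$ with $K_n(c)\le K$. Given a level $u$, call $\{i,j\}$ an \emph{edge} if $i\ne j$ and $S_{ij}>u$. Call the edge \emph{light} if neither row is heavy. For a set $I$ of rows, let $E_u(I)$ be the event that $I$ contains at most $k-1$ light edges and at least one edge that is not light. If $f\ne f^\circ$, then $E_u([p])$ occurs for one of the $k$ coordinates $u$ of $\mathbf x_n$. We therefore show that $\sup_u\P(E_u([p]))\to0$.

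Suppose instead that $\P(E_u([p]))\ge4\delta>0$ along a subsequence, with $u=u_n$. Put $\vartheta:=\delta/(2k)$ and $q:=\lfloor\vartheta p\rfloor$. Enlarge the sample to $p+q$ rows, keeping $\psi$ and $c$ unchanged. Let $I$ be an independent, uniformly chosen $p$-element subset of $[p+q]$. The rows in $I$ are distributed as the original sample.

If $E_u(I)$ occurs but $E_u([p+q])$ does not, then the enlarged sample has at least $k$ light edges, and $I$ misses an endpoint of one of the first $k$ of them in lexicographic order. This has probability at most $2kq/(p+q)\le\delta$. Hence $\P(E_u([p+q]))\ge3\delta$. Let $L:=\lceil2K/\delta\rceil$. By \eqref{eq:adm} and Markov's inequality, with probability at least $\delta$ the enlarged sample satisfies
\begin{equation}\label{eq:good}
E_u([p+q]),\qquad|\cH|\le L,\qquad\sum_{e\notin\cC}\psi(X_e)^2\le Lc^2 .
\end{equation}

Fix such a sample. Choose an edge $\{i,j\}$ with $i$ heavy, taking $j$ non-heavy if any edge of that type exists. Let $D$ consist of all heavy rows other than $i$ and $j$, together with one endpoint different from $j$ of each light edge. Then $i,j\notin D$ and $|D|\le L+k$. The conditional probability that $I$ contains $i$ and $j$ and avoids $D$ is at least
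\[
(1+o(1))\,\vartheta^{L+k}(1+\vartheta)^{-L-k-2}.
\]

Suppose that this happens, and consider the sample formed by $I$. If $j$ is not heavy, then $i$ is its only heavy row and belongs to every edge. If $j$ is heavy, then $i,j$ are its only heavy rows and $\{i,j\}$ is its only edge. In both cases every heavy row $l\in I$ has $\chi_l(u)=1$. By \eqref{eq:good}, the heavy rows have total weight at least $1/(1+L)$. Thus, along the subsequence,
\[
\liminf\omega_n\ge\frac{\delta\,\vartheta^{L+k}}{(1+L)(1+\vartheta)^{L+k+2}}>0,
\]
contrary to (iii).

\subsubsection*{Proof of (i)$\Rightarrow$(iii)}
We first show that if $K_n(c)=K$, then
\begin{equation}\label{eq:red}
\omega_n\le\sup_u\E\Big[\sum_{i\in\cH}\chi_i(u)\Big]+\frac4K+4\Big(\frac1K+\frac1p\Big)^{1/2}.
\end{equation}
Let $Q_i:=\sum_t\psi_c(X_{it})^2$. The sum $\sum_iQ_i$ has mean $K$ and variance at most $K$, so it is at least $K/2$ outside an event of probability at most $4/K$. In that case $w_i\le2Q_i/K$ for all $i\notin\cH$. Further, $(\E[\max_iQ_i])^2\le\sum_i\E[Q_i^2]\le K+K^2/p$. Together with $\sum_i\chi_i(u)\le2$, this proves \eqref{eq:red}.

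Suppose that (iii) fails. By \eqref{eq:red} there are $\delta\in(0,1)$, $K\ge1$, a solution $c$ of $K_n(c)=K$ and levels $u=u_n$ such that, along a subsequence,
\begin{equation}\label{eq:pivheavy}
\E\Big[\sum_{i\in\cH}\chi_i\Big]\ge2\delta,\qquad\chi_i:=\chi_i(u).
\end{equation}
Put $\gamma_i:=\eta_i+\beta_i$, which is a function of the row $\xi_i$, and
\[
R_n:=\Cov\Big(\1_{\{M>u\}},\arctan\sum_i\gamma_i\Big).
\]
We show that $\liminf R_n>0$ along the subsequence. Let primes refer to an independent copy of $\bX$, and set $\Sigma_i:=\sum_{j<i}\gamma_j+\sum_{j>i}\gamma_j'$. Lemma~\ref{lem:cov} with $f_i=\1_{\{M^{(i)}>u\}}$ gives
\[
R_n=\sum_{i=1}^p\E\big[\chi_i\big(\arctan(\Sigma_i+\gamma_i)-\arctan(\Sigma_i+\gamma_i')\big)\big].
\]
The variable $\gamma_i'$ is independent of $\chi_i$, and $\gamma_1'\cip0$. Replacing $\gamma_i'$ by zero therefore costs at most $2\,\E[\min(|\gamma_1'|,\pi)]\to0$.

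Next, every nonnegative variable $Z$ with finite variance satisfies $\E[e^{-\lambda(Z-\E[Z])}]\le e^{\lambda^2\E[Z^2]/2}$ for $\lambda>0$. By \eqref{eq:adm} and Chernoff's bound, $\P(\min_i\eta_i<-t)\le p\,e^{-t^2p/(2K)}\to0$ for every $t>0$. Thus $\gamma_i\ge\1_{\{i\in\cH\}}-\oP(1)$ uniformly in $i$. Since $\sum_i\chi_i\le2$, it follows that
\begin{equation}\label{eq:pos}
R_n\ge\sum_{i=1}^p\E\big[\chi_i\1_{\{i\in\cH\}}\big(\arctan(\Sigma_i+1)-\arctan\Sigma_i\big)\big]-o(1).
\end{equation}
All integrands in this sum are nonnegative.

Let $\vartheta:=\delta/(2K)$ and $q:=\lfloor\vartheta p\rfloor$. Let $E$ be the event that $[q]$ contains exactly one heavy row $i$ and that $\chi_i=1$ for this row. By exchangeability, \eqref{eq:adm} and \eqref{eq:pivheavy},
\[
\P(E)\ge\sum_{i\le q}\E[\chi_i\1_{\{i\in\cH\}}]-\sum_{\substack{i,j\le q\\ i\ne j}}\E[\chi_i\1_{\{j\in\cH\}}]\ge2\delta\frac qp-2K\vartheta^2\to\vartheta\delta .
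\]
Independently of $E$, the copy has no large cell with probability at least $e^{-K}-o(1)$. When both events occur, the row $i$ in the definition of $E$ has $\Sigma_i=\sum_{j<i}\eta_j+\sum_{j>i}\eta_j'$. By Kolmogorov's maximal inequality, all sums of this form are at most $2A$ in absolute value, outside an event of probability at most $2K/A^2$. Choose $A$ with $2K/A^2\le\vartheta\delta e^{-K}/2$. Then \eqref{eq:pos} gives
\[
\liminf R_n\ge\frac{\vartheta\delta e^{-K}}{2(1+(2A+1)^2)}>0 .
\]

Finally, Lemma~\ref{lem:lin} and the tightness of $\sum_i\eta_i$ imply
\[
\arctan\frac{F-b_n}{c}-\arctan\sum_i\gamma_i\cip0 .
\]
Indeed, the arguments differ by $\oP(1)$ when $\sum_i\beta_i$ is bounded, and both are large otherwise. Consequently,
\[
R_n+o(1)=\int_\R\Cov\big(\1_{\{M>u\}},\1_{\{F>b_n+cz\}}\big)\frac{dz}{1+z^2}\le\pi\Delta_{n,1},
\]
so (i) fails. \qed

\subsection{Proof of Theorem~\ref{thm:poisson}}
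The indicator $f$ of $\{L_{n,1}\le l_1,\dots,L_{n,k}\le l_k\}$ is a counting indicator. By Propositions~\ref{prop:four} and~\ref{prop:robust}, it suffices to show that $f$ is robust when $\E[X^4]=\infty$. Let $K_n(c)\le K$, fix $a\le k$, and put $d(\xi_1):=p\,\P(S_{12}\in B_{n,a}\,|\,\xi_1)$. The event $\{1\in\cH\}$ depends only on $\xi_1$ and has probability at most $K/p$. Hence, for $\delta>0$,
\[
\P(S_{ij}\in B_{n,a}\text{ for some }i\in\cH,\ j\ne i)\le p\,\P(d(\xi_1)>\delta)+K\delta .
\]
By Lemma~\ref{lem:hub}, the first term tends to zero. Since $\delta$ is arbitrary, $\P(f\ne f^\circ)\to0$.

If $N_n\cid N$, then $N_n(B)$ has a Poisson limit for every bounded interval $B$. The pair $(Y_n,N_n)$ is tight. By the first part, in every subsequential limit the first coordinate is independent of the counts in any finitely many bounded intervals. It is thus independent of the point process. \qed

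\subsection{Proof of Theorem~\ref{thm:rv}}
In (a), we have just seen that the indicators of $\{N_n(B_1)\le l_1,\dots,N_n(B_k)\le l_k\}$ are robust for bounded intervals $B_a$. The claim follows from \eqref{eq:UW} and the same tightness argument.

In (b) we may assume $\E[X^4]=\infty$, by Proposition~\ref{prop:four}. Set
\[
T_\cH:=\max\{T_{ij}:i\in\cH,\ j\ne i\},\qquad\max\emptyset:=-\infty .
\]
If $\chi_i(u)=1$ for a heavy row $i$, then $T_\cH=nM$. In view of \eqref{eq:red}, $\omega_n\to0$ therefore follows from
\begin{equation}\label{eq:suff}
\P(T_\cH\ge nM)\to0\qquad\text{for every admissible }c.
\end{equation}
Theorem~\ref{thm:iff} then gives the first assertion of (b). Its proof shows that $\1_{A_n(\mathbf x_n)}$ is robust, so \eqref{eq:UW} gives the second. It remains to prove \eqref{eq:suff}.

Put $z_n:=a_{np}a_p$. We claim that, for every $A>0$,
\begin{equation}\label{eq:scales}
n\,\P\Big(\max_{i<j\le p}X_{i1}X_{j1}\ge Az_n\Big)\to\infty .
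\end{equation}
Replacing $X$ by $-X$ if necessary, we have $\P(X>x)\ge\kappa\,\P(|X|>x)$ for some $\kappa>0$ and all large $x$. Choose $\lambda>1$ with $\lambda^{-\alpha}<\kappa/2$. Then $\P(x<X\le\lambda x)\ge\frac\kappa2\P(|X|>x)$ for large $x$. The events
\[
E_l:=\Big\{\lambda^la_p<\max_{i\le p/2}X_{i1}\le\lambda^{l+1}a_p\Big\}\cap\Big\{\max_{p/2<j\le p}X_{j1}>A\lambda^{-l}a_{np}\Big\},\qquad l\ge1,
\]
are disjoint and contained in the event in \eqref{eq:scales}. For fixed $l$, the two independent events defining $E_l$ have probabilities at least $(1+o(1))\frac\kappa8\lambda^{-l\alpha}$ and $(1+o(1))\frac{\kappa}{2n}A^{-\alpha}\lambda^{l\alpha}$. So $\liminf n\,\P(E_l)\ge\kappa^2A^{-\alpha}/16$ for every $l$, and summation over $l$ proves \eqref{eq:scales}. By Lemma~\ref{lem:lower}(b),
\begin{equation}\label{eq:lowrv}
nM\ge Az_n-\OP(\sqrt n)\qquad\text{for every }A>0 .
\end{equation}

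Passing to subsequences, assume that $\log p/\log n\to\gamma\in[0,\infty]$. We have $z_n=(np^2)^{1/\alpha+o(1)}$, and $\E[|X|^s]<\infty$ for all $s<\alpha$. There is an $s\in(2,\alpha)$ with $(np)^{1/s}\log p=o(\sqrt n+z_n)$: any $s$ works if $\gamma=0$, and any $s$ close enough to $\alpha$ works if $\gamma>0$. Since $\max_e|X_e|=\OP(a_{np})$, Lemma~\ref{lem:upper} with $v_n=a_p$ gives
\begin{equation}\label{eq:uprv}
T_\cH\le\tfrac32\sqrt{n\log p}+\OP(\sqrt n+z_n).
\end{equation}

If $\gamma>(\alpha-2)/4$, then $\sqrt{n\log p}=o(z_n)$, and \eqref{eq:suff} follows from \eqref{eq:lowrv} and \eqref{eq:uprv}. If $\gamma\le(\alpha-2)/4$, then Lemma~\ref{lem:lower}(a) with $s$ close to $\alpha$ gives $nM\ge1.9\sqrt{n\log p}$ with probability tending to one. Hence $\sqrt n/(nM)\cip0$, and then $z_n/(nM)\cip0$ by \eqref{eq:lowrv}. Now \eqref{eq:uprv} gives $T_\cH\le(15/19+\oP(1))\,nM$, and \eqref{eq:suff} follows again. \qed

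\subsection{Proof of Theorem~\ref{thm:sharp}}
\subsubsection*{Sufficiency}
By Proposition~\ref{prop:four} we may assume that $\E[X^4]=\infty$ and that \eqref{eq:range} holds. This forces $s>2$ and $\limsup\log p/\log n\le(s-2)/4$. We have $\max_e|X_e|=\oP((np)^{1/s})$. Lemma~\ref{lem:upper} with $v_n=p^{1/s}$ yields
\[
T_\cH\le\tfrac32\sqrt{n\log p}+\oP\big((np^2)^{1/s}\big)=\big(\tfrac32+\oP(1)\big)\sqrt{n\log p}.
\]
Together with Lemma~\ref{lem:lower}(a), this gives \eqref{eq:suff}. Hence $\omega_n\to0$ by \eqref{eq:red}.

\subsubsection*{Necessity}
Let $2\le s<4$, and suppose that $\rho_n:=(np^2)^{1/s}/\sqrt{n\log p}$ is unbounded. Put $n_0=q_0=x_0=2$. For $k\ge1$, choose $n_k$ recursively such that, with $q_k:=p_{n_k}$,
\begin{equation}\label{eq:fast}
\log\min(n_k,q_k,\rho_{n_k})\ge4^kn_{k-1}q_{k-1}.
\end{equation}
Define
\[
y_k:=4^{-k}q_k^{1/s},\qquad x_k:=4^{-k}(n_kq_k)^{1/s}.
\]
Then $x_0<y_1<x_1<y_2<\cdots$. Let $X$ be symmetric with
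\[
\P(|X|=y_k)=\frac1{q_k},\qquad\P(|X|=x_k)=\frac1{n_kq_k},\qquad k\ge1 .
\]
These atoms have total mass less than $1/2$ and contribute at most $2/15$ to $\E[X^2]$. Place the remaining mass at $\pm b$, where $b\in(0,2)$ is chosen so that $\E[X^2]=1$. Then $\E[|X|^s]\le2^s+2\sum_k4^{-ks}<\infty$. On the other hand $\E[X^4]=\infty$, since $x_k^4/(n_kq_k)\to\infty$.

We work along $n=n_k$, $p=q_k$, and write $x=x_k$, $y=y_k$, $z=x_{k-1}$. By \eqref{eq:fast}, $4^kz\le\log\min(n,p,\rho_n)$. In particular,
\begin{equation}\label{eq:xy}
\frac{xy}{\sqrt{n\log p}}=16^{-k}\rho_n\to\infty .
\end{equation}
Take $c:=\psi(x)/2$. Since $\psi(y)\le(y/x)^2\psi(x)\le c$, the large cells are those with $|X_e|\ge x$, and $\E[|\cC|]\to1$ by \eqref{eq:fast}. Because $s<4$,
\[
\frac{np\,\E[\psi(\bar X)^2]}{\psi(x)^2}\le n\Big(\frac yx\Big)^4+np\Big(\frac zx\Big)^4=n^{1-4/s}+(4^kz)^4(np)^{1-4/s}\to0 .
\]
So $c$ is admissible and $\sum_i\eta_i\cip0$. Also $\sum_i\beta_i\ge2$ whenever $\cC\ne\emptyset$. By Lemma~\ref{lem:lin}, the events $\{F\le b_n+c\}$ and $\{\cC=\emptyset\}$ differ by an event of vanishing probability. Both have probability tending to $e^{-1}$.

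Let $\bar T_{ij}:=\sum_t\bar X_{it}\bar X_{jt}$. We claim that $\max_{i<j}|\bar T_{ij}|=\oP(xy)$. Suppose first that $p\le n^2$. The summands are centered, bounded by $y^2$, and have variance at most one. By Bernstein's inequality and \eqref{eq:xy}, with probability tending to one,
\[
\max_{i<j}|\bar T_{ij}|\le\sqrt{6n\log p}+y^2\log p=o(xy).
\]
Suppose now that $p>n^2$. The probability that some row has three entries of modulus $y$ is at most $p(n/p)^3\to0$. Outside this event, the Cauchy--Schwarz inequality gives $|\bar T_{ij}|\le2y^2+nz^2$. This is $o(xy)$ because $xy\ge16^{-k}n^{5/4}$. The claim follows.

On $\{\cC=\emptyset\}$ we have $T_{ij}=\bar T_{ij}$. Thus
\[
\P(F\le b_n+c,\ nM>xy/2)\to0 .
\]
On the other hand, consider the event that a given column has an entry $x$ in its upper half and an entry $y$ in its lower half. Its probability is asymptotic to $(1-e^{-1/4})/(4n)$. By Lemma~\ref{lem:lower}(b) and \eqref{eq:xy}, $\liminf\P(nM>xy/2)>0$. Therefore $\liminf_k\Delta_{n_k,1}>0$. \qed

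\section{Auxiliary results}\label{sec:aux}

The first lemma is a variant of a standard resampling identity; compare \cite{Ch08}.

\begin{lemma}\label{lem:cov}
Let $\xi=(\xi_1,\dots,\xi_p)$ have independent components, let $\xi'$ be an independent copy, and put $\xi^{[i]}:=(\xi_1,\dots,\xi_i,\xi'_{i+1},\dots,\xi'_p)$. Let $f,g,f_1,\dots,f_p$ be bounded measurable functions, where $f_i$ does not depend on its $i$th argument. Then
\[
\Cov(f(\xi),g(\xi))=\sum_{i=1}^p\E\big[(f(\xi)-f_i(\xi))\big(g(\xi^{[i]})-g(\xi^{[i-1]})\big)\big].
\]
\end{lemma}

\begin{proof}
Without the terms $f_i$, the sum telescopes to $\E[f(\xi)(g(\xi)-g(\xi'))]$. Exchanging $\xi_i$ and $\xi_i'$ changes the sign of $f_i(\xi)(g(\xi^{[i]})-g(\xi^{[i-1]}))$, so this product has mean zero.
\end{proof}

The next lemma says that a Poisson limit excludes rows that are likely to create an exceedance by themselves. It runs in the converse direction to the Poisson limit theorem of Silverman and Brown \cite{SB}. The underlying distinction between isolated pairs and stars is familiar from Kallenberg's description of exchangeable random measures \cite{Kal}.

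\begin{lemma}\label{lem:hub}
Suppose that $L_n:=\#\{i<j:S_{ij}\in B_n\}\cid\Poi(\lambda)$ for Borel sets $B_n$ and some $\lambda\ge0$. Put $d(\xi_1):=p\,\P(S_{12}\in B_n\,|\,\xi_1)$. Then $p\,\P(d(\xi_1)>\delta)\to0$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Otherwise, after decreasing $\delta$, we have $p\,\P(d(\xi_1)>\delta)\ge\delta$ along a subsequence. Fix an integer $q$ with $q\delta\ge2(\lambda+2)$. With probability at least some $\kappa>0$, there are $q$ rows $i\le p/2$ with $d(\xi_i)>\delta$. Condition on the rows $i\le p/2$ and fix $q$ such rows. For $j>p/2$, let $J_j$ be the number of these rows $i$ with $S_{ij}\in B_n$.

The $J_j$ are conditionally iid with values in $\{0,\dots,q\}$ and mean at least $2(\lambda+2)/p$. Since $J_j\le\1_{\{J_j\ge1\}}+q\1_{\{J_j\ge2\}}$, the conditional probabilities satisfy
\[
\P(J_j\ge1)\ge\frac{2(\lambda+1)}p\qquad\text{or}\qquad\P(J_j\ge2)\ge\frac2{qp}.
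\]
We have $L_n\ge\sum_{j>p/2}J_j$. Comparing with binomial variables and letting $n\to\infty$, we get for every $l\ge1$
\[
\P(\Poi(\lambda)\ge2l)\ge\kappa\min\big\{\P(\Poi(\lambda+1)\ge2l),\ \P(\Poi(1/q)\ge l)\big\}.
\]
The left-hand side is at most $\lambda^{2l}/(2l)!$. The two probabilities on the right are at least $e^{-\lambda-1}(\lambda+1)^{2l}/(2l)!$ and $e^{-1}q^{-l}/l!$. This is a contradiction for large $l$.
\end{proof}

In the last two lemmas we write $T_{ij}^{(t)}:=T_{ij}-X_{it}X_{jt}$.

\begin{lemma}\label{lem:upper}
Let $\E[|X|^s]<\infty$ for some $s>2$, let $c$ be admissible, and suppose that $\max_{j\le p}|X_{j1}|=\OP(v_n)$. Then
\[
T_\cH\le\tfrac32\sqrt{n\log p}+\OP\big((np)^{1/s}\log p\big)+\OP(v_n)\max_e|X_e| .
\]
\end{lemma}

\begin{proof}
Put $\ell:=(np)^{1/s}$. Since $\E[|X_{11}X_{21}|^s]<\infty$, with probability tending to one we have $|X_{1t}X_{jt}|\le\ell$ for all $t\le n$ and $2\le j\le p$. The products truncated at $\ell$ have variance at most one and mean $O(\ell^{1-s})=O(\ell/n)$.

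By Bernstein's inequality, a centered sum of at most $n$ independent such terms exceeds $\sqrt{2n\lambda}+2\ell\lambda/3$ with probability at most $e^{-\lambda}$. Take $\lambda=\frac98\log p$ and use a union bound over $j$. This gives
\[
\P\Big(\max_{j\ne1}T_{1j}^{(1)}>\tfrac32\sqrt{n\log p}+C\ell\log p\Big)\to0 .
\]
For a large cell $(i,t)$ we use
\[
\max_{j\ne i}T_{ij}\le\max_{j\ne i}T_{ij}^{(t)}+|X_{it}|\max_{j\ne i}|X_{jt}| .
\]
Both maxima on the right are independent of $X_{it}$. Since $\E[|\cC|]\le K$, a union bound shows that their bounds hold simultaneously for all large cells.
\end{proof}

\begin{lemma}\label{lem:lower}\leavevmode
\begin{enumerate}
\item[(a)] If $\E[|X|^s]<\infty$ for some $s>2$ and $\limsup\log p/\log n\le1.1(s-2)/4$, then $\P(nM\ge1.9\sqrt{n\log p})\to1$.
\item[(b)] Let $z,A>0$ and $\pi(z):=\P(\max_{i<j\le p}X_{i1}X_{j1}\ge z)$. Then
\[
\P(nM\ge z-A\sqrt n)\ge1-(1-\pi(z))^n-4/A^2 .
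\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Theorem~\ref{thm:HMY} to the first $\min(p,\lfloor n^{(s-2)/4}\rfloor)$ rows and note that $2/\sqrt{1.1}>1.9$.

For (b), let $\tau$ be the first column that contains a pair with $X_{it}X_{jt}\ge z$, $i<j$, and let $(I,J)$ be the lexicographically first such pair in that column. Then $\P(\tau\le n)=1-(1-\pi(z))^n$. Given $\tau=t$, the other columns are independent of column $t$, and their joint law is invariant under permutations of the rows. Hence
\[
\P\big(\tau\le n,\ |T_{IJ}^{(\tau)}|>A\sqrt n\big)=\P\big(\tau\le n,\ |T_{12}^{(\tau)}|>A\sqrt n\big).
\]
Finally, $\max_t|T_{12}^{(t)}|\le|T_{12}|+\max_t|X_{1t}X_{2t}|$, and the right-hand side has second moment at most $4n$. The last probability is therefore at most $4/A^2$.
\end{proof}

\end{document}
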